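\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{pro}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\mathbb{V}}
\newcommand{\one}{\mathbf{1}}

\title{COBRA by Counting:\\ A Short Proof of the Oracle Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A short and self-contained proof is given of the sharp oracle inequality
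of Biau, Fischer, Guedj and Malley for their combined regression
estimator COBRA. The query point is treated as one more observation.
A deterministic count then replaces the binomial estimate, the tail bound
for empty neighborhoods and the integral of inverse small-ball
probabilities on which the usual argument relies. No assumption is added,
and the constants are explicit. The same count also yields the universal
consistency of the method.
\medskip

\noindent\emph{Index terms} --- Combining estimators, Exchangeability,
Local averaging, Nonparametric regression, Oracle inequality.
\medskip

\noindent\emph{2010 Mathematics Subject Classification}: 62G05, 62G20.
\end{abstract}

\section{Introduction}

When several regression estimators are available for the same problem,
one would like to combine them into a rule that is nearly as accurate as
the best of them. The COBRA method of \citet{BFGM2016}, which builds on a
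classification rule of \citet{Moj1999}, does so by local averaging. An
observation is retained if each of $M$ preliminary estimators, or
\emph{machines}, predicts almost the same value there as at the query
point, and the retained responses are averaged. The central theorem of
\citet{BFGM2016} states that, with $\ell$ observations and under
boundedness and Lipschitz conditions, the risk of this rule exceeds that
of the best machine by $O(\ell^{-2/(M+2)})$, whatever the design.
\medskip

The original proof follows the classical analysis of the moving window
estimator \citep[Theorem~5.2]{GKKW2002}, carried out in the space of
predictions. After two orthogonal decompositions, it fixes the query
point, so that the number of retained observations is binomial. It then
needs a lemma on inverse binomial moments, a separate exponential bound
for the event that nothing is retained, and a covering estimate for the
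integral of the inverse probability of a window. \citet{Has2023} extends
the theorem to general kernels. In the related setting of random graphs,
\citet{GKBD2024} also bound the error at a fixed query point first and
integrate afterwards.
\medskip

In the present note the query point is never fixed. We place it among the
observations and use the following fact. \emph{If $s$ points lie in a cell
so small that they are all neighbors, then each has at least $s-1$
neighbors, and the quantities $1/(1+\text{number of neighbors})$ add up to
at most $1$ over the cell.} By symmetry, the query point receives on
average a fraction $1/(\ell+1)$ of the total over all cells. This one
observation does the work of the three estimates above. What remains is
to compute a conditional mean and a conditional variance.
\medskip

As a toy example, take one machine, the threshold $1$, and five points
with predictions $0.1$, $0.5$, $0.9$, $1.7$ and $2.9$. They have $2$, $2$,
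$3$, $1$ and $0$ neighbors. The cells $[0,1]$, $[1,2]$ and $[2,3]$
contribute $\frac13+\frac13+\frac14$, $\frac12$ and $1$, respectively. The
last point, whose neighborhood is empty, is counted like any other.
\medskip

The ingredients are classical. The count is an easy special case of the
inequality of \citet{Car1979} and \citet{Wei1981}, which bounds
$\sum_v 1/(1+\deg v)$ by the independence number of a graph. Exchanging
the query point with the observations is a device of \citet{Sto1977} and
\citet{HLW1994}. \citet{FW2002} combine it with the fact that leverage
scores sum to at most the dimension; for regression on the indicators of
cells, these scores are the inverse cell counts. The grid and the
conditional bias--variance computation already appear in
\citet{BFGM2016} and \citet{GKKW2002}. Our contribution is the resulting
proof, which we have not seen elsewhere and which invokes none of these
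results.
\medskip

Section~\ref{sec:estimator} defines the estimator and states the counting
bound, the oracle inequality and the consistency result. All proofs are
gathered in Appendix~\ref{sec:proofs}. That of the oracle inequality
consists of Sections~\ref{sec:count} and~\ref{sec:main}.

\section{The combined estimator}\label{sec:estimator}

\subsection{Notation}

Let $(\bX,Y)$ be a random pair in $\R^d\times\R$ with $\E Y^2<\infty$, and
let $r^\star(\bx)=\E[Y|\bX=\bx]$. We observe $n=k+\ell$ independent copies
of this pair, independent of $(\bX,Y)$ itself. The first $k$ form a sample
$\mathcal D_k$, from which measurable real-valued machines
$\br_k=(r_{k,1},\dots,r_{k,M})$ are built. The others are written
$(\bX_1,Y_1),\dots,(\bX_\ell,Y_\ell)$, with $\ell\geq1$. The number $M$ is
fixed, and $\|\cdot\|$ is the maximum norm on $\R^M$.
\medskip

We give the query the index $0$, that is, $(\bX_0,Y_0)=(\bX,Y)$. For a
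threshold $\e>0$ and $0\leq i\leq\ell$, set
$$\bZ_i=\br_k(\bX_i),\qquad
A_i=\big\{j\in\{0,\dots,\ell\}\setminus\{i\}:\|\bZ_j-\bZ_i\|\leq\e\big\},
\qquad N_i=\#A_i.$$
The COBRA prediction at $\bX$ is
$$T_n=T_n(\br_k(\bX))=\frac1{N_0}\sum_{j\in A_0}Y_j,$$
with $T_n=0$ when $N_0=0$. Its target is the regression of $Y$ on the
outputs of the trained machines,
$$T(\bZ_0)=\E[Y|\bZ_0,\mathcal D_k].$$
The conditioning on $\mathcal D_k$ is implicit in the notation of
\citet{BFGM2016} and is used in their proofs.

\subsection{Theoretical performance}

We begin with a nonasymptotic bound which says that the query point
seldom has few neighbors. It requires nothing of the distribution or of
the machines.

\begin{pro}\label{pro:count}
For all $B>0$ and $\e>0$, almost surely,
$$\E\left[\frac{\one_{\{\|\bZ_0\|\leq B\}}}{N_0+1}\,\Big|\,\mathcal D_k\right]
\leq\frac{\lceil 2B/\e\rceil^M}{\ell+1}.$$
\end{pro}

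The main result follows directly from this bound. Its second assertion is
Theorem~2.1 of \citet{BFGM2016}. Below, infima are taken over all
measurable functions $f:\R^M\to\R$, which may depend on $\mathcal D_k$.

\begin{theo}\label{theo:main}
Suppose that $Y$ and the machines are bounded in absolute value by $R>0$,
and that for some $L\geq0$ and every $k\geq1$,
\begin{equation}\label{eq:lip}
|T(\br_k(\bx))-T(\br_k(\by))|\leq L\|\br_k(\bx)-\br_k(\by)\|,
\qquad \bx,\by\in\R^d.
\end{equation}
Then, for every $\e>0$,
\begin{equation}\label{eq:general}
\E|T_n-r^\star(\bX)|^2\leq\inf_f\E|f(\br_k(\bX))-r^\star(\bX)|^2
+L^2\e^2+\frac{2R^2\lceil 2R/\e\rceil^M}{\ell+1}.
\end{equation}
In particular, if $\e=c\,\ell^{-1/(M+2)}$ with $c>0$, then
\begin{equation}\label{eq:rate}
\E|T_n-r^\star(\bX)|^2\leq\min_{m=1,\dots,M}\E|r_{k,m}(\bX)-r^\star(\bX)|^2
+C\ell^{-\frac2{M+2}},
\end{equation}
where $C=L^2c^2+2R^2(1+2R/c)^M$. For $c=4R$, one may take
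$C=(16L^2+2)R^2$.
\end{theo}

The leading constant is $1$, and $C$ depends neither on $k$ nor on $d$.
For $c=4R$ it does not depend on $M$ either. The maximum norm in
\eqref{eq:lip} is the one that corresponds to the bias bound in the
original proof. If the condition is assumed for the Euclidean norm
instead, the theorem applies with $\sqrt M L$ in place of $L$.
\medskip

Without boundedness and smoothness, the estimator still does as well in
the limit as any function of the machines. This is Proposition~2.2 of
\citet{BFGM2016}. We state it last because we deduce it from the two
preceding proofs.

\begin{pro}\label{pro:cons}
Fix $k$, and let $\e=\e_\ell$ satisfy $\e_\ell\to0$ and
$\ell\e_\ell^M\to\infty$. Whenever $\E Y^2<\infty$, we have
$\E|T_n-T(\br_k(\bX))|^2\to0$ as $\ell\to\infty$, and
$$\limsup_{\ell\to\infty}\E|T_n-r^\star(\bX)|^2
\leq\inf_f\E|f(\br_k(\bX))-r^\star(\bX)|^2.$$
\end{pro}

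\appendix
\section{Proofs}\label{sec:proofs}

Unless stated otherwise, we work conditionally on $\mathcal D_k$. Thus
$\br_k$ and $T$ are fixed functions, and the pairs $(\bX_i,Y_i)$,
$0\leq i\leq\ell$, are i.i.d.

\subsection{Proof of Proposition~\ref{pro:count}}\label{sec:count}

Let $Q$ be a cube of side $\e$ with edges parallel to the axes. If
$\bZ_i\in Q$ for exactly $s$ indices $i\in\{0,\dots,\ell\}$, then
$N_i+1\geq s$ for each of them. Hence
\begin{equation}\label{eq:cell}
\sum_{i:\,\bZ_i\in Q}\frac1{N_i+1}\leq1.
\end{equation}
Since $\lceil2B/\e\rceil^M$ such cubes cover $[-B,B]^M$,
$$\sum_{i=0}^\ell\frac{\one_{\{\|\bZ_i\|\leq B\}}}{N_i+1}
\leq\lceil2B/\e\rceil^M.$$
By symmetry, the $\ell+1$ terms on the left have the same expectation.
\qed

\subsection{Proof of Theorem~\ref{theo:main}}\label{sec:main}

Write $\E'$ and $\var'$ for the mean and variance given
$\bZ_0,\dots,\bZ_\ell$. Under this conditioning $A_0$ is fixed, and the
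pairs $(\bX_i,Y_i)$ remain independent, each being conditioned on a
function of itself. Moreover, $\E'Y_i=T(\bZ_i)$ and, by the tower
property, $\E'r^\star(\bX)=T(\bZ_0)$. As $T_n$ and $r^\star(\bX)$ are
conditionally independent,
\begin{equation}\label{eq:split}
\E'|T_n-r^\star(\bX)|^2=\var'(r^\star(\bX))+\E'|T_n-T(\bZ_0)|^2.
\end{equation}
The first term on the right is at most $\E'|f(\bZ_0)-r^\star(\bX)|^2$ for
any $f$, because $f(\bZ_0)$ is conditionally constant. The second
satisfies
\begin{equation}\label{eq:local}
\E'|T_n-T(\bZ_0)|^2\leq L^2\e^2+\frac{2R^2}{N_0+1}.
\end{equation}
Indeed, if $N_0=0$, the left-hand side is $T(\bZ_0)^2\leq R^2$. Otherwise,
$T_n$ is the average of $N_0$ independent variables, each with variance at
most $R^2$ and with mean within $L\e$ of $T(\bZ_0)$. The left-hand side is
then at most $L^2\e^2+R^2/N_0$, and $1/N_0\leq2/(N_0+1)$.
\medskip

Taking expectations, also over $\mathcal D_k$, and applying
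Proposition~\ref{pro:count} with $B=R$ gives \eqref{eq:general}. For
\eqref{eq:rate}, choose $f(\bz)=z_m$ and put $t=\ell^{1/(M+2)}\geq1$. Then
$\e=c/t$, $\lceil2R/\e\rceil\leq(1+2R/c)t$ and $t^M/(\ell+1)\leq t^{-2}$.
When $c=4R$, use $\lceil t/2\rceil\leq t$ instead.
\qed

\subsection{Proof of Proposition~\ref{pro:cons}}

We use the approximation scheme of \citet{Sto1977}: the error is a
uniformly bounded linear function of the response, and it tends to zero on
a dense set of responses. For a square integrable $U=u(\bX,Y)$, write
$U_j=u(\bX_j,Y_j)$ and
$$S_\ell U=\frac1{N_0}\sum_{j\in A_0}U_j,\qquad
\Delta_\ell U=S_\ell U-\E[U|\bZ_0],$$
with the convention $0/0=0$. Thus $\Delta_\ell Y=T_n-T(\bZ_0)$.

\paragraph{A uniform bound}
Apply Jensen's inequality, and then exchange the indices $0$ and $j$ in
the $j$-th term:
$$\E|S_\ell U|^2
\leq\sum_{j=1}^\ell\E\left[\frac{U_j^2\,\one_{\{j\in A_0\}}}{N_0}\right]
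=\E\Bigg[U_0^2\sum_{j\in A_0}\frac1{N_j}\Bigg]\leq2^{M+1}\,\E U^2.$$
The last step follows from \eqref{eq:cell}: for $j\in A_0$ we have
$1/N_j\leq2/(N_j+1)$, and $\bZ_j$ lies in one of the $2^M$ cubes of side
$\e$ with a vertex at $\bZ_0$. Therefore
$\|\Delta_\ell U\|_{L^2}\leq\kappa\|U\|_{L^2}$, where
$\kappa=1+2^{(M+1)/2}$.

\paragraph{Regular responses}
Call $U$ regular if it is bounded, say by $R$, and $\E[U|\bZ_0]$ is a
Lipschitz function of $\bZ_0$, say with constant $L$. The proof of
\eqref{eq:local} does not use the boundedness of the machines, so it
applies to such a $U$ in place of $Y$. With Proposition~\ref{pro:count},
this gives, for every $B>0$,
$$\E|\Delta_\ell U|^2\leq L^2\e_\ell^2+2R^2\left(\mathbb P(\|\bZ_0\|>B)
+\frac{(2B+\e_\ell)^M}{\ell\e_\ell^M}\right).$$
Letting $\ell\to\infty$ and then $B\to\infty$ shows that
$\|\Delta_\ell U\|_{L^2}\to0$.

\paragraph{Conclusion}
Fix $\eta>0$. Let $V$ be a truncation of $Y$ with $\|Y-V\|_{L^2}\leq\eta$.
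Bounded Lipschitz functions are dense in $L^2$ of any probability measure
on $\R^M$, so there is one, $g$, with
$\|\E[V|\bZ_0]-g(\bZ_0)\|_{L^2}\leq\eta$. The variable
$U=V-\E[V|\bZ_0]+g(\bZ_0)$ is regular and $\|Y-U\|_{L^2}\leq2\eta$. Hence
$\limsup_\ell\|\Delta_\ell Y\|_{L^2}\leq2\kappa\eta$, and $\eta$ is
arbitrary.
\medskip

This proves the first assertion conditionally on $\mathcal D_k$. Since
$\E[|\Delta_\ell Y|^2\,|\,\mathcal D_k]\leq\kappa^2\E Y^2$, dominated
convergence removes the conditioning. The second assertion follows from
\eqref{eq:split} and the bound on its first term, which only require
$\E Y^2<\infty$.
\qed

\end{document}
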